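\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dt}{\partial_t}
\newcommand{\dx}{\partial_x}
\newcommand{\dz}{\partial_z}
\newcommand{\eps}{\varepsilon}
\newcommand{\rd}{{\rm d}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\fE}{{\mathfrak E}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\bk}{{\mathbf k}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\by}{{\mathbf y}}
\newcommand{\bP}{\bar P}
\newcommand{\bq}{\bar q}
\newcommand{\tq}{\tilde q}
\newcommand{\tz}{\tilde\zeta}
\newcommand{\tU}{\tilde U}
\newcommand{\tQ}{\tilde Q}
\newcommand{\tu}{\tilde u}
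\newcommand{\ini}{{\rm in}}
\newcommand{\Cp}{\operatorname{Cap}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title[Floating bodies and the shallow water limit]{From the Euler equations to the shallow water model\\ for a floating body with moving contact points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iguchi and Lannes solved the free boundary problem that describes a body with sloping sides floating on shallow water. We prove that this model is the long wave limit of the two-dimensional free surface Euler equations with surface tension. We first construct global irrotational weak solutions, with energy defect, for a body that moves freely in its three degrees of freedom. We then show that every such solution with prepared data stays within $O(\eps)$ of the shallow water solution, where $\eps$ is the ratio of depth to wavelength. The motion of the body, the pressure on the hull and the wetted region all converge. No bound other than the energy inequality is assumed on the Euler flow. The main hypothesis on the limit is that water crosses the contact points more slowly than the slowest capillary-gravity wave. When the local Bond number is at least $1/3$, this is exactly the subcriticality condition of Iguchi and Lannes.
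\end{abstract}

\maketitle

\section{Introduction}
\subsection{General setting}

Consider a rigid body floating on water whose depth is small compared with the length of the body and of the waves. Lannes \cite{Lan17} proposed to describe it by the nonlinear shallow water equations. On the wetted interval $(x_-,x_+)$ the surface is forced to follow the hull, and an extra pressure $\bP$ enforces this constraint. If the sides of the hull slope, the contact points $x_\pm$ move. They do not move with the water: their position is determined by the continuity of the depth, the velocity and the pressure. Iguchi and Lannes \cite{IL21} built a theory of hyperbolic free boundary problems in order to solve this model. The approach has since been carried over to two horizontal dimensions \cite{Boc20,IL23,IL25} and to dispersive models \cite{BLM21,BL22}.

\medbreak
These works start from the reduced equations. Whether their solutions approximate those of the Euler equations is recorded as an open question by Lannes and Paulsen \cite{LP25}. Without a body the answer is known \cite{KN79,Igu09,ASL08}, and it rests on the construction of smooth water waves uniformly in the shallowness. This method is not available here. The nonlinear theory of water waves with contact points \cite{Poy19,MW21} concerns acute angles, whereas in shallow water the fluid meets the hull at an angle close to $\pi$, and particles pass from the free surface to the hull. For floating bodies, well-posedness has been proved for John's linearized problem \cite{Joh49,LM24,LP25}. A shallow water limit in a domain with corners was recently obtained for linear waves over a step \cite{Pau26}.

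\medbreak
We answer the question for the model of \cite{IL21}, with a freely floating body, by working at the level of the energy. Surface tension is included in the Euler equations, with an arbitrary fixed Bond number $\sigma>0$. It disappears in the limit. There are two results.
\begin{itemize}
\item Theorem \ref{thEx} gives global irrotational weak solutions for data of arbitrary finite energy. They belong to the family of dissipative, varifold and energy-variational solutions \cite{Lio96,Abe07,EL24}: the momentum balance holds up to a stress that is controlled by the lost energy. The surface may overturn and may touch the hull on any set.
\item Theorem \ref{thLim} shows that \emph{every} such solution follows the shallow water solution, on the whole time interval where the latter satisfies Assumption \ref{asSW}. The error is $O(\eps)$, where $\eps$ is the ratio of depth to wavelength.
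\end{itemize}
The main condition in Assumption \ref{asSW} is
\begin{equation}\label{Landau}
|V(t,x_\pm)-\dot x_\pm|<c_\sigma\bigl(H(t,x_\pm)\bigr),\qquad
c_\sigma(H)^2=\inf_{\xi>0}\,(1+\sigma\xi^2)\frac{\tanh(H\xi)}{\xi},
\end{equation}
where $H$ is the depth and $V$ the velocity. If $\sigma\geq H^2/3$, then $c_\sigma(H)=\sqrt H$, and \eqref{Landau} is the condition under which the model is solved in \cite{IL21}. In general $c_\sigma$ is the least phase speed of linear waves, which is also the threshold for wave resistance \cite{RdG96}. It is about $23$\,cm/s in clean water deeper than a few centimeters.

\medbreak
A natural tool is the relative energy \cite{Daf79,Bre00}; see \cite{FH20} for fluid interfaces. It fails at a moving contact point. If $d\geq0$ is the thickness of the gap between the water and the hull, the relative energy controls $\int \bP d$, but its derivative contains $\int d\,(\dt+V\dx)\bP$. At a contact point $\bP$ vanishes, while $(\dt+V\dx)\bP$ is positive whenever water enters under the hull. Gronwall's lemma therefore does not apply.

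We test the momentum equation instead with a field whose horizontal component near the surface equals the velocity of the contact points. A return flow near the bottom restores the flux. This is a nonlinear counterpart of the symmetrizers of \cite{IL21,IL25}. The new field adds a momentum term to the relative energy. Irrotationality makes this term quadratic, and \eqref{Landau} makes it smaller than the energy. The last step is a localized form of the energy--momentum method for capillary-gravity waves \cite{Mie02,Buf04}. We carry it out for an arbitrary rectifiable surface, using a one-sided Lipschitz truncation in the spirit of \cite{AF84}.

\medbreak
The results have limits. They concern one horizontal dimension and a perfectly non-wetting hull. We do not claim that weak solutions are unique, or that their defect vanishes for fixed $\eps$. We do not know whether convergence holds when $\sigma=0$ or when \eqref{Landau} fails.

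\subsection{Organization of the paper}
Section \ref{secEuler} deals with the Euler equations. They are presented in \S\ref{secPres}, weak solutions are defined in \S\S\ref{secCurves}--\ref{secWeak}, and they are constructed in \S\ref{secProofEx}. Section \ref{secSW} contains the shallow water limit. The theorem is stated in \S\ref{secMain}. The test field is chosen in \S\ref{secMult}, the momentum term is estimated in \S\ref{secMom}, and the modulated energy is studied in \S\S\ref{secCoer}--\ref{secEvol}. The proof is concluded in \S\ref{secEnd}. The truncation lemma is proved in Appendix \ref{appEnv}.

\subsection{General notations}
- For $a,a'\in\R^2$ we set $\langle a,a'\rangle=a_1a_1'+\eps^2a_2a_2'$ and $|a|_\eps^2=\langle a,a\rangle$. Lengths, distances and operator norms in the $(x,z)$-plane refer to this scalar product.\\
- A field $U=(u,v)$ is called curl-free if $\dz u=\eps^2\dx v$. We write $\nabla^\perp\Psi=(\dz\Psi,-\dx\Psi)$.\\
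- $\cX$ is the space of fields $\nabla^\perp\Psi$ with $\Psi\in C_0^\infty(\R^2)$ and $\Psi(x,0)=0$.\\
- Unless another domain is indicated, integrals are taken over $\{z>0\}$ for functions of $(x,z)$, and over $\R$ for functions of $x$. For the latter, $\|\cdot\|$ is the $L^2(\R)$ norm.

\section{Water waves with a freely floating body}\label{secEuler}

\subsection{Presentation of the problem}\label{secPres}
We scale $z$ by the depth at rest $h_0$, $x$ by a length $L$, and $t$ by $L/\sqrt{\mathtt gh_0}$, and we put $\eps=h_0/L\in(0,1]$. The water occupies the region $\Omega(t)$ between the bottom $z=0$ and a curve $\Gamma(t)$ asymptotic to $z=1$. Its velocity $U=(u,v)$ is curl-free and satisfies
\begin{equation}\label{Euler}
\begin{cases}
\dt u+U\cdot\nabla u+\dx p=0,\\
\eps^2(\dt v+U\cdot\nabla v)+\dz p+1=0,\\
\dx u+\dz v=0
\end{cases}
\quad\mbox{in }\Omega(t),
\end{equation}
with $v=0$ on the bottom. The curve $\Gamma(t)$ is transported by $U$.

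The position of the body is $q=(q_1,q_2,q_3)$. Here $(q_1,q_2)$ is its center of mass and $\eps q_3$ its angle of rotation. The hull is the graph $z=Z^\eps(x,q)$. The water stays below the hull, and
\begin{equation}\label{BC}
p=\sigma\kappa_\Gamma+P\quad\mbox{on }\Gamma(t),\qquad P\geq0,\qquad P=0\mbox{ away from the hull}.
\end{equation}
The curvature of a graph $z=\zeta(x)$ is $\kappa_\Gamma=-\eps^2\zeta''(1+\eps^2\zeta'^2)^{-3/2}$. The Bond number $\sigma>0$ is the surface tension divided by the density and by $\mathtt gh_0^2$. In \eqref{BC}, the wetted and free parts of $\Gamma$ carry the same surface energy. Thus the hull is perfectly non-wetting and the water leaves it tangentially. Newton's laws read
\begin{equation}\label{Newton}
M^\eps\ddot q=-\fm e_2+\int P\,\partial_qZ^\eps\,\rd x,\qquad M^\eps={\rm diag}(\fm,\eps^2\fm,\eps^2\mathfrak i),
\end{equation}
where $\fm>0$ and $\mathfrak i>0$ are the scaled mass and moment of inertia.

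Let $z=Z_{\rm lid}(x)$ be the underside of the body in the frame of its center of mass. Then the hull is the curve
\[
\xi\mapsto\bigl(q_1+\xi\cos\eps q_3-\eps Z_{\rm lid}(\xi)\sin\eps q_3,\;
q_2+\eps^{-1}\xi\sin\eps q_3+Z_{\rm lid}(\xi)\cos\eps q_3\bigr).
\]
On compact sets, and for small $\eps$, this gives $Z^\eps=Z^0+O(\eps^2)$ with
\begin{equation}\label{rigid}
Z^0(x,q)=Z_{\rm lid}(x-q_1)+q_2+q_3(x-q_1).
\end{equation}
Only the part of the hull near the wetted region matters. We extend it so that the following holds.

\begin{assumption}\label{asHull}
There is a bounded open interval $J$ such that $Z^\eps\in C^\infty(J\times\R^3)$ for $0\leq\eps\leq1$, and:
\begin{enumerate}
\item[{\bf i.}] $\partial_{q_2}Z^\eps=1$, and $Z^\eps(x,0)\to+\infty$ at the ends of $J$.
\item[{\bf ii.}] The functions $\partial_qZ^\eps$ and $\eps^{-2}(Z^\eps-Z^0)$, and their derivatives up to order two, are bounded uniformly in $\eps$.
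\end{enumerate}
\end{assumption}

There is no constraint over $\R\setminus J$. In the setting of Theorem \ref{thLim} the water will be shown to stay away from the added part of the hull. From now on, $Z=Z^\eps$ and $M=M^\eps$.

\subsection{Surfaces of finite excess length}\label{secCurves}
By a \emph{curve} we mean a Lipschitz map $\gamma:\R\to\{z\geq0\}$ such that
\[
|\gamma'|_\eps=1\ \mbox{ a.e.},\qquad \ell(\gamma):=\int_\R(1-\gamma_1')\,\rd s<\infty .
\]
It \emph{bounds} a function $\chi:\R^2\to\{0,1\}$ if $\chi=1$ for $z<0$ and if the measure $(-\dz\chi,\dx\chi)$ is the image of $\gamma'\rd s$ under $\gamma$. Then $\chi$ is locally constant off the curve. It equals $1$ below the curve and $0$ above it, and it represents the water together with the ground.

Write $(-\dz\chi,\dx\chi)=\tau\varsigma$, where $\varsigma\geq0$ is a measure and $|\tau|_\eps=1$. We set
\[
\ell(\chi)=\int(1-\tau_1)\,\rd\varsigma,\qquad
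\Cp(\chi;X)=\int\langle\tau-e_1,(\tau\cdot\nabla)X\rangle\,\rd\varsigma .
\]
These are the excess length of the visible surface and its first variation along $X$. The measure $(1-\tau_1)\varsigma$ is at most the image of $(1-\gamma_1')\rd s$, so $\ell(\chi)\leq\ell(\gamma)$. The inequality is strict when $\gamma$ runs up and down a closed slit. The depth and the discharge are
\[
\zeta=\int_0^\infty\chi\,\rd z,\qquad Q=\int_0^\infty\chi u\,\rd z .
\]
For every number $H>0$, rearrangement gives
\begin{equation}\label{column}
\tfrac12(\zeta-H)^2\leq\int_0^\infty|\chi-1_{z<H}|\,|z-H|\,\rd z .
\end{equation}

The next lemma replaces a curve by a graph of small slope lying below it. The factor in \eqref{envLen} is close to the optimal value $2$, and the area in \eqref{envGap} is quadratic in $\ell$. Both facts are needed to reach the constant $c_\sigma$.

\begin{lemma}\label{lemEnv}
Let $0<\delta\leq1/2$, let $\gamma$ bound $\chi$, and put $\ell=\ell(\gamma)$. There is a function $h$ with $\eps|h'|\leq\delta$ such that $\chi=1$ below the graph of $h$, and
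\begin{gather}
\eps^2\|h'\|^2\leq2(1+\delta)\ell,\label{envLen}\\
0\leq\gamma_2-h(\gamma_1)\leq C_\delta\frac{\ell}{\eps},\qquad
0\leq\zeta-h\leq C_\delta\frac{\ell}{\eps},\qquad
\int(\zeta-h)\leq C_\delta\frac{\ell^2}{\eps}.\label{envGap}
\end{gather}
\end{lemma}

In particular, for fixed $\eps$, bounds on $\ell(\gamma)$ and $\|\zeta-1\|$ give a bound on the height of $\gamma$.

\subsection{Weak solutions}\label{secWeak}
The energy is
\[
\cE=\frac12\int\chi|U|_\eps^2+\int|\chi-1_{z<1}|\,|z-1|+\sigma\ell(\chi)+\frac12\dot q\cdot M\dot q+\fm q_2 .
\]
\emph{Initial data} consist of $q^\ini,\dot q^\ini\in\R^3$, a positive Lipschitz function $\zeta^\ini$ with $\zeta^\ini\leq Z(\cdot,q^\ini)$ on $J$, and a curl-free field $U^\ini$ on $\Omega^\ini=\{0<z<\zeta^\ini\}$. We put $\chi^\ini=1_{z<\zeta^\ini}$ and require that the energy $E_0$ of the data be finite.

For any vector field $X$ let
\[
{\mathbb T}(U;X)=\langle U,(U\cdot\nabla)X\rangle-\tfrac12|U|_\eps^2\,\nabla\cdot X .
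\]
Suppose that $U$ is divergence-free and curl-free in the water, and that $U$ and $X$ are tangent to the bottom. Then an integration by parts shows that
\begin{equation}\label{Rellich}
\int\chi\,{\mathbb T}(U;X)=0
\end{equation}
whenever $X$ vanishes near the surface and for large $|x|$. The convective term therefore depends only on the values of the test field near the surface. The following definition keeps this property.

\begin{definition}\label{defWeak}
Let $\chi\in C([0,\infty);L^1_{\rm loc})$ take values in $\{0,1\}$. Let $U\in L^\infty_{\rm loc}([0,\infty);L^2)$ vanish outside the water, and let $q$ be locally Lipschitz. Let $P\geq0$ be a Radon measure on $[0,\infty)\times J$ whose restriction to each $[0,T]\times J$ has compact support. We call $(\chi,U,q,P)$ a weak solution if the following hold.
\begin{enumerate}
\item[{\bf i.}] $\dt\chi+\nabla\cdot(\chi U)=0$ and $\chi(0)=\chi^\ini$. There is no water above the hull.
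\item[{\bf ii.}] Equation \eqref{Newton} holds in the sense of measures on $[0,\infty)$, with $q(0)=q^\ini$ and $\dot q(0-)=\dot q^\ini$.
\item[{\bf iii.}] For a.e. $t$, the defect $\cD(t)=E_0-\cE(t)$ is nonnegative. Moreover, $\chi(t)$ is bounded by a curve $\gamma$ with $\sigma\ell(\gamma)\leq\sigma\ell(\chi)+\cD$, and $U(t)$ is curl-free in the water away from $\gamma$.
\item[{\bf iv.}] Let $\cN(t)$ be the set of points at distance at most $\rho(t)/\sigma$ from ${\rm supp}\,\varsigma(t)$, where
\[
\rho(t)=\cD(t)+\inf_{X\in\cX}\frac12\int\chi|U-X|_\eps^2 .
\]
Let $X=\nabla^\perp\Psi$, where $\Psi\in C_0^\infty(\R^3)$ depends on $(t,x,z)$ and vanishes for $z=0$. Let $X^\sharp$ be smooth, bounded with its derivatives, tangent to the bottom, and zero for large $|t|+|x|$. If $X^\sharp(t)=X(t)$ near $\cN(t)$ for a.e. $t>0$, then
\begin{multline}\label{mom}
\biggl|\int\chi^\ini\langle U^\ini,X(0)\rangle
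+\int_0^\infty\Bigl\{\int\chi\bigl(\langle U,\dt X\rangle+{\mathbb T}(U;X^\sharp)-X_2\bigr)-\sigma\Cp(\chi;X)\Bigr\}\rd t\\
+\int\dx\bigl[\Psi(t,x,Z(x,q(t)))\bigr]\,\rd P\biggr|
\leq3\int_0^\infty\cD(t)\,\|\nabla X^\sharp(t)\|_{L^\infty}\,\rd t .
\end{multline}
\end{enumerate}
\end{definition}

\begin{remark}\label{remWeak}
{\bf i.} One may always take $X^\sharp=X$. If $\cD=0$, then \eqref{mom} is the usual weak form of \eqref{Euler}--\eqref{BC}. Conversely, consider a solution of \eqref{Euler}--\eqref{Newton} that is regular enough to justify the integrations by parts. By \eqref{Rellich}, it is a weak solution with $\cD=0$.

{\bf ii.} The set $\cN(t)$ contains every slit that the available energy could open. It reduces to the surface when $\rho=0$.

{\bf iii.} The measure $P$ may have atoms in time, which describe impacts. Apply \eqref{mom} to $\theta(t)X$. It shows that $t\mapsto\int\chi\langle U,X\rangle$ has bounded variation, and that its derivative differs from the pressure term by a locally bounded function. Its value at time $0-$ is given by the data. By mollification in $(t,x)$, this remains true for the Lipschitz fields used below.
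\end{remark}

\begin{theorem}\label{thEx}
Let $\sigma>0$ and $0<\eps\leq1$, and suppose that Assumption \ref{asHull} holds. For all initial data there exists a weak solution on $[0,\infty)$.
\end{theorem}

The equations contain no reaction of the bottom on the body, so a solution is physically meaningful only until the body runs aground. This does not occur in Theorem \ref{thLim}.

\subsection{Proof of Theorem \ref{thEx}}\label{secProofEx}
Since $\eps$ is fixed, we write the proof for $\eps=1$. The idea is to move the water domain by a smooth field from a finite-dimensional space, and to take as velocity the gradient part of that field.

\medskip\noindent
{\bf Step 1. The approximate system.}
Choose $X^1,X^2,\ldots\in\cX$ such that every field $X$ in \eqref{mom} is a $C^1$ limit of finite sums $\sum\theta_j(t)X^j$ supported in a fixed compact set. Let $\beta$ be smooth and nondecreasing, with $\beta=0$ on $(-\infty,0]$ and $\beta=1$ on $[1,\infty)$. Put
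\[
W_n(x,z,q)=n\beta\bigl(n(z-Z(x,q))\bigr)\quad\mbox{for }x\in J,
\]
and $W_n=0$ for $x\notin J$. This function is smooth.

Given $a(t)\in\R^n$, let $\varphi$ be the flow of $A=\sum_{j\leq n}a_jX^j$. Let $\Omega_n(t)=\varphi(t,\Omega^\ini)$, and denote by $\chi_n$ and $\gamma_n$ the corresponding indicator function and curve. Let $\Pi$ be the orthogonal projection onto gradients in $L^2(\Omega_n)$, and set
\[
U_n=\Pi A,\qquad G_{jk}=\int\chi_n\,\Pi X^j\cdot\Pi X^k,\qquad p=(G+n^{-1})a .
\]
Thus $p_j=\int\chi_nU_n\cdot X^j+a_j/n$. We solve
\begin{equation}\label{Gal}
\begin{cases}
\displaystyle\dot p_j=\int\chi_n\bigl({\mathbb T}(U_n;X^j)-X^j_2-X^j\cdot\nabla W_n\bigr)-\sigma\Cp(\chi_n;X^j),\\[2mm]
\displaystyle M\ddot q_n=-\fm e_2-\int\chi_n\partial_qW_n,
\end{cases}
\end{equation}
with $p_j(0)=\int\chi^\ini U^\ini\cdot X^j$ and with the given data for $q_n$.

Pulled back to $\Omega^\ini$, the projection $\Pi$ is defined by a coercive variational problem whose coefficients are polynomials in $D\varphi$. Hence $G$ and the right-hand sides of \eqref{Gal} are locally Lipschitz functions of $(a,q_n,\varphi)$, for the $C^1$ norm on $\varphi$. The quantities $\varphi$, $p$ and $q_n$ are obtained by integration in time, and $a=(G+n^{-1})^{-1}p$. The contraction principle, applied to $(a,q_n)$, gives a local solution.

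To compute the energy, note that
\[
\tfrac12a\cdot Ga=\max_\Phi\int_{\Omega_n}\bigl(A\cdot\nabla\Phi-\tfrac12|\nabla\Phi|^2\bigr),
\]
and that the maximum is attained at $\nabla\Phi=U_n$. Differentiate in time with $a$ and $\Phi\circ\varphi$ held fixed. Along the flow, $A$ changes at the rate $(A\cdot\nabla)A$ and $\nabla\Phi$ at the rate $-(\nabla A)^{\rm T}\nabla\Phi$. Therefore
\[
\tfrac12a\cdot\dot Ga=\int\chi_n\,U_n\cdot\bigl[(A\cdot\nabla)A-((A-U_n)\cdot\nabla)A\bigr]=\int\chi_n{\mathbb T}(U_n;A).
\]
Since $\frac{\rd}{\rd t}(\frac12a\cdot p)=a\cdot\dot p-\frac12a\cdot\dot Ga$, system \eqref{Gal} conserves the quantity on the left of
\begin{equation}\label{GalE}
\cE_n+\frac{|a|^2}{2n}+\int\chi_nW_n\leq E_0 .
\end{equation}
The inequality holds initially. Indeed, $U^\ini$ is a gradient, so at $t=0$ we have
\[
a\cdot p=\int\chi^\ini U^\ini\cdot U_n\leq\|U^\ini\|_{L^2}(a\cdot p)^{1/2}.
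\]
The water pushes the body upwards, so $q_{n,2}$ is bounded below on bounded time intervals by free fall. Then \eqref{GalE} bounds $a$, and the solution is global.

\medskip\noindent
{\bf Step 2. Compactness.}
On each interval $[0,T]$, estimate \eqref{GalE} bounds $\dot q_n$, $\cK_n=\frac12\int\chi_n|U_n|^2$ and $\ell_n=\ell(\chi_n)=\ell(\gamma_n)$. By Lemma \ref{lemEnv}, it also bounds the height of $\gamma_n$. Since $A-U_n$ is orthogonal to gradients, $\dt\chi_n+\nabla\cdot(\chi_nU_n)=0$.

Let $P_n$ be the image under $(t,x,z)\mapsto(t,x)$ of the measure $\chi_n\dz W_n\,\rd t\rd x\rd z$. The latter is supported where $0\leq z-Z\leq1/n$. The equation for $q_{n,2}$ bounds the mass of $P_n$. The height bound confines its support to a compact subset of $J$. It follows that $\dot q_n$ and each $p_j$ are bounded in $BV(0,T)$.

Along a subsequence, $\chi_n\to\chi$ in $C([0,T];L^1_{\rm loc})$, $\chi_nU_n\rightharpoonup\chi U$ in $L^2((0,T)\times\R^2)$, and $P_n\rightharpoonup P$. Moreover, $q_n\to q$ uniformly and $\dot q_n\to\dot q$ a.e. Helly's theorem and the bound $|a|/n=O(n^{-1/2})$ give, for a.e. $t$,
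\begin{equation}\label{Helly}
\int\chi_nU_n\cdot X\to\int\chi U\cdot X\qquad\mbox{for all }X\in\cX .
\end{equation}
By \eqref{GalE}, the area of the water above $Z+1/n$ is $O(1/n)$. Points {\bf i} and {\bf ii} of Definition \ref{defWeak} follow. Put $\cK=\frac12\int\chi|U|^2$ and $\cD=E_0-\cE$. Fatou's lemma for the potential energy gives
\begin{equation}\label{limsup}
\limsup_n\,(\cK_n+\sigma\ell_n)\leq\cK+\sigma\ell(\chi)+\cD\qquad\mbox{for a.e. }t .
\end{equation}

\medskip\noindent
{\bf Step 3. Limit curves.}
Fix $t$ outside a null set, and normalize $\gamma_n$ by $\gamma_{n,1}(0)=0$. Every subsequence has a further subsequence that converges locally uniformly. After reparametrization, the limit is a curve $\gamma$ that bounds $\chi$, and $\ell(\gamma)\leq\liminf\ell_n$ along that subsequence. By \eqref{Helly}, $U(t)$ is curl-free in the water away from any such curve.

Weak lower semicontinuity on measurable sets of times gives $\limsup\cK_n\geq\cK$ a.e. Choose a subsequence that realizes this upper limit. By \eqref{limsup}, its limit curve satisfies $\sigma\ell(\chi)\leq\sigma\ell(\gamma)\leq\sigma\ell(\chi)+\cD$. This proves {\bf iii}.

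For $X\in\cX$ we have $\cK_n\geq\int\chi_n(U_n\cdot X-\frac12|X|^2)$. By \eqref{Helly}, it follows that $\liminf\cK_n\geq\cK-(\rho-\cD)$. Hence \emph{every} limit curve satisfies $\sigma\ell(\gamma)\leq\sigma\ell(\chi)+\rho$.

Suppose that a ball $B$ of radius $r$, centered on $\gamma$, does not meet ${\rm supp}\,\varsigma$. The part of $\gamma$ in $B$ has length at least $2r$, and the integral of $\gamma_1'$ over this part is $-\dz\chi(B)=0$. Thus $\ell(\gamma)\geq\ell(\chi)+2r$. Every limit curve is therefore contained in $\cN(t)$.

\medskip\noindent
{\bf Step 4. The momentum inequality.}
Let $X$ and $X^\sharp$ be as in {\bf iv}. By \eqref{Gal} and density, the expression inside the absolute value in \eqref{mom}, written for the approximate solution and with $X$ in place of $X^\sharp$, tends to zero.

For a.e. $t$ and all large $n$, Step 3 shows that $X=X^\sharp$ near $\gamma_n(t)$. By \eqref{Rellich} and dominated convergence, we may then replace $X$ by $X^\sharp$ in the convective and capillary terms. All the other terms converge. It remains to compare
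\[
{\mathcal S}_n=\int_0^\infty\Bigl\{\int\chi_n{\mathbb T}(U_n;X^\sharp)-\sigma\Cp(\chi_n;X^\sharp)\Bigr\}\rd t
\]
with the same expression ${\mathcal S}$ for the limit.

Put $\lambda(t)=3\|\nabla X^\sharp(t)\|_{L^\infty}$. The quadratic forms $\frac\lambda2|U|^2\pm{\mathbb T}(U;X^\sharp)$ are nonnegative, so their integrals are weakly lower semicontinuous. The functions
\[
g_\pm(\tau)=\lambda(|\tau|-\tau_1)\pm\bigl(|\tau|^{-1}\tau-e_1\bigr)\cdot(\tau\cdot\nabla)X^\sharp
\]
are positively homogeneous of degree one. They are convex, because $g_\pm+\partial_\theta^2g_\pm\geq0$ on the unit circle. Subtracting the linear function $\nabla_\tau g_\pm(e_1)\cdot\tau$ makes them nonnegative. The coefficients of this linear function are continuous and vanish for large $|x|$, so its integral passes to the limit. Reshetnyak's theorem \cite[Theorem 2.38]{AFP00} states that integrals of nonnegative, lower semicontinuous, convex, one-homogeneous functions of a vector measure are lower semicontinuous under weak convergence. We obtain
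\[
\liminf_n\Bigl\{\int_0^\infty\lambda(\cK_n+\sigma\ell_n)\,\rd t\pm{\mathcal S}_n\Bigr\}\geq\int_0^\infty\lambda(\cK+\sigma\ell(\chi))\,\rd t\pm{\mathcal S}.
\]
Together with \eqref{limsup}, this gives $\limsup|{\mathcal S}_n-{\mathcal S}|\leq\int_0^\infty\lambda\cD\,\rd t$, which proves \eqref{mom}. \qed

\section{The shallow water limit}\label{secSW}

\subsection{The limit model and the main result}\label{secMain}
The unknowns of the model are the depth $H$, the velocity $V$, the pressure $\bP$, the position $\bq$ of the body, and the wetted interval $\cI(t)=(x_-(t),x_+(t))$. The functions $H$, $V$ and $\bP$ are continuous in $x\in\R$, and
\begin{equation}\label{SW}
\begin{cases}
\dt H+\dx(HV)=0,\qquad \dt V+V\dx V+\dx(H+\bP)=0,\\
H=Z^0(x,\bq)\ \mbox{ in }\cI(t),\qquad \bP=0\ \mbox{ outside }\cI(t),\\
M^0\ddot{\bq}=-\fm e_2+\int\bP\,\partial_qZ^0(x,\bq)\,\rd x .
\end{cases}
\end{equation}
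This is the system of \cite[\S5.4]{IL21} in scaled variables, without the terms of order $\eps^2$ in the description of the body. We denote by $\fg=Z^0(x,\bq)-H$ the air gap.

\begin{assumption}\label{asSW}
The solution of \eqref{SW} has the following properties on $[0,T]$.
\begin{enumerate}
\item[{\bf i.}] We have $x_-<x_+$ and $[x_-,x_+]\subset J$, and $x_\pm,\bq\in W^{2,\infty}(0,T)$. The functions $H,V,\bP$ are continuous, and of class $W^{2,\infty}$ in $(t,x)$ in each of the three regions. The depth $H$ is positive, and $(H-1,V)$ has compact support.
\item[{\bf ii.}] For some $c_0>0$, we have $\fg\geq c_0\dist(x,\cI(t))$ on $J$ and $\bP\geq c_0\dist(x,\R\setminus\cI(t))$. Moreover, $\dx\partial_{q_3}Z^0(x,\bq)>0$ on $[x_-,x_+]$.
\item[{\bf iii.}] Condition \eqref{Landau} holds at both contact points.
\end{enumerate}
\end{assumption}

Point {\bf ii} says that the surface is transversal to the hull, as in \cite{IL21}, and that the hull does not pull on the water. Its last condition is automatic for \eqref{rigid}.

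\begin{remark}
Iguchi and Lannes \cite[\S5.4]{IL21} construct local solutions for $H^k$ data that are subcritical, transversal and compatible. For $k\geq4$ these have the regularity required in {\bf i}. Their reduction of the interior equations to an ordinary differential equation uses the inertia of the body only through the invertibility of the sum of the mass and added mass matrices. This property persists for $M^0$ and \eqref{rigid}. Indeed, the added mass $M_{\rm a}$ satisfies
\[
y\cdot M_{\rm a}y=\int_\cI H(\dx p)^2,\quad\mbox{where}\quad-\dx(H\dx p)=y\cdot\partial_qZ^0,\quad p(x_\pm)=0 .
\]
Hence $y\cdot(M^0+M_{\rm a})y=0$ forces first $y_1=0$ and then $y_2=y_3=0$. Points {\bf ii} and {\bf iii} are open conditions. They hold, for instance, near a hydrostatic equilibrium with transversal contact, where $\bP=1-Z^0>0$ in $\cI$.
\end{remark}

Given a weak solution, we write
\[
\tu=u-V,\quad\tU=(\tu,v),\quad\tz=\zeta-H,\quad\tQ=Q-HV,\quad\tq=q-\bq,
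\]
and we set
\[
\|\tU\|^2=\int\chi|\tU|_\eps^2,\qquad
\cP=\int|\chi-1_{z<H}|\,|z-H|,\qquad
\cA=\int\bP\,|Z(x,q)-\zeta| .
\]
The error is measured by
\[
\fE=\fE_1+\cA+|\tq|^2,\qquad
\fE_1=\tfrac12\|\tU\|^2+\cP+\sigma\ell(\chi)+\cD+\tfrac12\dot{\tq}\cdot M\dot{\tq}.
\]
We denote by $\fE^\ini$ its value for the initial data, for which $\cD=0$.

\begin{theorem}\label{thLim}
Let $\sigma>0$, and suppose that Assumptions \ref{asHull} and \ref{asSW} hold. There exist $\kappa_0,C>0$ such that, whenever $\fE^\ini+\eps^2\leq\kappa_0\eps$, every weak solution satisfies
\begin{equation}\label{main}
\fE(t)\leq C(\fE^\ini+\eps^2)\qquad\mbox{for a.e. }t\in(0,T).
\end{equation}
If in addition $\fE^\ini\leq C_0\eps^2$, the following hold with a constant $C$ that also depends on $C_0$.
\begin{enumerate}
\item[{\bf i.}] For a.e. $t$, $\|\zeta-H\|+\|Q-HV\|+|q-\bq|\leq C\eps$.
\item[{\bf ii.}] For a.e. $t$, the whole surface lies in $\{|z-H(t,x)|\leq C\sqrt\eps\}$.
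\item[{\bf iii.}] On $[0,T)$, the pressure $P$ is supported where $\dist(x,\cI(t))\leq C\sqrt\eps$. For every Lipschitz function $f(t,x)$ that vanishes at $t=T$,
\[
\biggl|\int_{[0,T)\times J}f\,\rd P-\int_0^T\!\!\int f\bP\,\rd x\rd t\biggr|\leq C\eps\|f\|_{W^{1,\infty}} .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
{\bf i.} Data with $\fE^\ini=O(\eps^2)$ always exist. Take $\zeta^\ini=H(0)$, $q^\ini=\bq(0)+C\eps^2e_2$ and $\dot q^\ini=\dot{\bq}(0)$. For $U^\ini$ take the orthogonal projection of $(V,-z\dx V)$ onto the curl-free fields. It is divergence-free. It lies within $O(\eps)$ of $(V,0)$, because $(V,0)$ is curl-free. By Theorem \ref{thEx}, there is a weak solution with these data.

{\bf ii.} Since $\bP>0$ in $\cI(t)$, point {\bf iii} identifies $x_\pm(t)$ as the ends of the loaded part of the hull in the limit.

{\bf iii.} The constants depend on the shallow water solution only through the norms and margins in Assumption \ref{asSW}. The proof also applies if $(Z^0,M^0)$ is replaced by $(Z^\eps,M^\eps)$ in \eqref{SW}, as in \cite{IL21}, provided that these are uniform in $\eps$.
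\end{remark}

In the proof we fix, in this order, constants $\delta$, $r$, $\Lambda$, $\kappa$ and $\kappa_0\leq\kappa$. Note that $\eps\leq\kappa_0$. Constants $C$ do not depend on $\eps$, $\kappa$ or the weak solution. We also fix a smooth nondecreasing function $\eta(z)$ that equals $0$ for $z\leq\frac14\min H$ and $1$ for $z\geq\frac12\min H$.

\subsection{Choice of the test field}\label{secMult}
We shall use the stream function $\Psi=bz+\eta(z)m$, where $b$ and $m$ depend on $(t,x)$. The corresponding field is
\begin{equation}\label{field}
X=\bigl(b+\eta'm,\;-z\dx b-\eta\dx m\bigr).
\end{equation}
It is always understood that $\Psi$ is cut off above the water and above the loaded part of the hull. We call $b$ and $m$ \emph{admissible} if they have compact support in $x$, and if $b$, $m$, $\dx b$ and $\dx m$ are Lipschitz in $(t,x)$.

The first derivatives of $H$ and $V$ jump at the contact points. The next lemma shows that these jumps disappear when $b$ follows the contact points.

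\begin{lemma}\label{lemb}
For every $\delta>0$ there exist $r>0$ and a function $b$ with the following properties, where $w=V-b$ and $D=\dt+b\dx$.
\begin{enumerate}
\item[{\bf i.}] We have $b(t,x_\pm)=\dot x_\pm$, and $w$ is supported within $2r$ of the contact points. The intervals $|x-x_\pm|\leq3r$ are disjoint and lie in $J$. On them, $|w|\leq|w(t,x_\pm)|+\delta$ and $|H-H(t,x_\pm)|\leq\delta$.
\item[{\bf ii.}] $\dt\fg+\dx(b\fg)\geq0$ where $\dist(x,\cI(t))\leq r$, and $|D\bP|\leq C\bP$.
\item[{\bf iii.}] The functions $b$ and $m_0=Hw$ are admissible. The function $Y=DV-\dt b-V\dx b$ has compact support and is Lipschitz in $x$, uniformly in $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\theta$ be a cut-off with $0\leq\theta\leq1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put
\[
w=\sum_\pm\theta\Bigl(\frac{x-x_\pm}{r}\Bigr)\bigl(V-\dot x_\pm-\lambda_0(x-x_\pm)\bigr).
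\]
For any $\lambda_0$, point {\bf i} holds when $r$ is small.

In $\cI(t)$ we have $\fg=0$. Let $d=x-x_+\in(0,r]$. The function $\dt\fg+\dot x_+\dx\fg$ is Lipschitz and vanishes at $d=0$. For small $r$ we also have $\dx\fg\geq c_0/2$. Hence
\[
\dt\fg+\dx(b\fg)=\dt\fg+\dot x_+\dx\fg+\lambda_0(d\,\dx\fg+\fg)\geq(c_0\lambda_0-C)\,d,
\]
where $C$ does not depend on $\lambda_0$ or $r$. We choose $\lambda_0\geq C/c_0$. The left contact point is treated in the same way. Next, $D\bP$ is Lipschitz in $\cI(t)$ and vanishes at its ends, so $|D\bP|\leq C\bP$.

Finally, $H$ and $V$ are continuous across the contact curves, and $D$ is tangent to these curves. Therefore $DH$ and $DV$ are continuous, and hence Lipschitz. Point {\bf iii} follows, because $\dx m_0=-DH-H\dx b$.
\end{proof}

We also have to adapt $m$ to the actual position of the body. The vertical velocity of the body has weight $\eps^2$ in the energy, so $\dot{\tq}$ is not controlled uniformly. We therefore read heave and pitch from the water underneath.

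Let $\bk(t,x)=\partial_qZ^0(x,\bq(t))$. Let $\theta_2\geq0$ be a fixed narrow bump centered at the midpoint of $\cI(t)$, and let $\theta_3=\dx\theta_2$. Define $\by(t)\in\R^3$ by
\begin{equation}\label{defy}
\by_1=\tq_1,\qquad\int\theta_j\,\bk\cdot\by=\int\theta_j\tz\quad(j=2,3).
\end{equation}
We have $\bk_2=1$, $\int\theta_3=0$, and $\int\theta_3\bk_3=-\int\theta_2\dx\bk_3<0$. The system is thus triangular and uniformly invertible.

Choose an admissible vector function $\bn(t,x)$ such that
\[
\dx\bn=\dt\bk+\dx(b\bk)\qquad\mbox{where }\dist(x,\cI(t))\leq r .
\]
This is done by taking a primitive and cutting it off. We then set
\begin{equation}\label{defm}
m=m_0+m_1,\qquad m_1=-\by\cdot\bn .
\end{equation}

\subsection{The momentum term}\label{secMom}
We say that a time $t$ is \emph{good} if point {\bf iii} of Definition \ref{defWeak} holds at $t$ and if $\fE(t)\leq\kappa\eps$. The initial data count as a good time $0-$.

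At a good time, $\sigma\ell(\gamma)\leq\fE_1$. Let $h$ be given by Lemma \ref{lemEnv}. From \eqref{column} and \eqref{envGap} we get
\begin{equation}\label{geo1}
\|h-H\|\leq(2\cP)^{1/2}+C\kappa\,\ell(\gamma)^{1/2},\qquad\int(\zeta-h)\leq C\kappa\,\ell(\gamma).
\end{equation}
Moreover,
\[
\|h-H\|_{L^\infty}^2\leq\|h-H\|\,\|h'-\dx H\|\leq C(\fE/\eps+\fE^{1/2}).
\]
The field $(V,-z\dx V)$ is a limit in $L^2(\chi)$ of elements of $\cX$, so $\rho\leq C(\fE+\eps^2)$. It follows that $\gamma$, the set $\cN(t)$ and the graph of $h$ all lie in
\begin{equation}\label{geo2}
\bigl\{|z-H|\leq C\bigl((\fE/\eps)^{1/2}+\fE^{1/4}+\eps\bigr)\bigr\}.
\end{equation}
For small $\kappa$ this strip is as thin as we wish. In particular, the support of $\eta'$ is filled with water and does not meet $\cN(t)$.

Put $\hat u=\int_0^\infty\chi\eta'\tu\,\rd z$. For a function $f(x)$ define
\[
\cJ[f]=\int\chi f(1-\eta'H)\,\tu=\int f\,(\tQ-V\tz-H\hat u).
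\]
This expression is linear in $\tu$. The following lemma shows that, for curl-free flows, it behaves like a quadratic quantity.

\begin{lemma}\label{lemJ}
If $\delta$ is small enough, the following holds for every $t\in[0,T]$. Suppose that $\eps|h'|\leq\delta$ and $|h-H|\leq\delta$. Suppose that $\chi=1$ below the graph of $h$, that $\chi=0$ above $z=H+1$, and that $U$ is curl-free below the graph of $h$. Put $\alpha=\int(\zeta-h)$. Then, for every Lipschitz function $f$ with compact support,
\begin{equation}\label{Jcrude}
|\cJ[f]|\leq C_f\|\tU\|\bigl(\|h-H\|+\eps\|h'\|+\alpha^{1/2}+\eps\bigr),
\end{equation}
where $C_f$ depends on $f$ only through its $W^{1,\infty}$ norm and its support. Moreover,
\begin{equation}\label{Jsharp}
|\cJ[w]|\leq\|\tU\|\Bigl\{(1-2\delta)\bigl(\|h-H\|^2+\sigma\eps^2\|h'\|^2\bigr)^{1/2}+C(\alpha^{1/2}+\eps)\Bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_0=f(z-\eta H)$. The vertical component of $\nabla^\perp\Psi_0$ is bounded and has compact support in $x$. Hence
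\[
\cJ[f]=\int\chi\langle\tU,\nabla^\perp\Psi_0\rangle+O(\eps\|\tU\|).
\]
The region $z>h$ contributes at most $C\alpha^{1/2}\|\tU\|$ to the integral. In $\Omega_h=\{0<z<h\}$ the field $\tU$ is curl-free. We may therefore replace $\Psi_0$ there by any $\Psi_1\in H^1(\Omega_h)$ with the same traces. These traces are $0$ on the bottom and $\psi=f(h-H)$ on the top. The choice $\Psi_1=\psi z/h$ gives \eqref{Jcrude}.

Now let $f=w$, and consider the part $\psi_\pm$ of $\psi$ that is supported near $x_\pm$. Put $H_\pm=H(t,x_\pm)$. Let $\Psi^\flat$ be the extension of $\psi_\pm$ to the flat strip $0<z<H_\pm$ given by the Fourier multiplier $\sinh(\eps\xi z)/\sinh(\eps\xi H_\pm)$. With a unitary Fourier transform,
\[
\iint|\nabla^\perp\Psi^\flat|_\eps^2=\int\eps\xi\coth(\eps\xi H_\pm)\,|\widehat{\psi_\pm}|^2\,\rd\xi
\leq\frac{\|\psi_\pm\|^2+\sigma\eps^2\|\psi_\pm'\|^2}{c_\sigma(H_\pm)^2}.
\]
Let $\theta_\pm$ be a cut-off that equals $1$ for $|x-x_\pm|\leq2r$ and is supported in $|x-x_\pm|<3r$. Near $x_\pm$ we take
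\[
\Psi_1(x,z)=\theta_\pm(x)\,\Psi^\flat\bigl(x,zH_\pm/h(x)\bigr).
\]
On the support of $\theta_\pm$ we have $|h-H_\pm|\leq2\delta$ and $\eps|h'|\leq\delta$. The change of variables therefore multiplies the $L^2$ norm of $|\nabla^\perp\Psi^\flat|_\eps$ by at most $1+C_1\delta$, where $C_1$ depends only on the upper and lower bounds of $H$. The derivative of the cut-off contributes $O(\eps)$.

Furthermore, $\psi'=wh'+O(1)$ on the support of $w$. By Assumption \ref{asSW}.{\bf iii}, we can choose $\delta$ such that
\[
(1+C_1\delta)\bigl(|w(t,x_\pm)|+\delta\bigr)\leq(1-2\delta)\,c_\sigma(H_\pm)\qquad\mbox{on }[0,T].
\]
The two pieces of $\Psi_1$ have disjoint supports, and \eqref{Jsharp} follows.
\end{proof}

We now fix $\delta$, and with it $r$ and $b$. At a good time we combine Lemma \ref{lemJ} with \eqref{envLen}, \eqref{geo1} and the inequality $\sigma\ell(\gamma)\leq\sigma\ell(\chi)+\cD$. For small $\kappa$ this gives
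\begin{equation}\label{Jfinal}
|\cJ[w]|\leq(1-\delta)\fE_1+C\eps^2,\qquad|\cJ[Y]|\leq C(\fE+\eps^2).
\end{equation}

\subsection{The modulated energy}\label{secCoer}
For admissible $b$ and $m$, and $X$ as in \eqref{field}, set
\[
\cL=\int\chi\langle U,X\rangle-\int(bH+m)V .
\]
System \eqref{SW} conserves the energy
\[
\bar E=\tfrac12\int\bigl(HV^2+(H-1)^2\bigr)+\tfrac12\dot{\bq}\cdot M^0\dot{\bq}+\fm\bq_2 .
\]
Let $S=bV-\frac12V^2-(H-1)-\bP$ and $\mathbf f=\int\bP\bk-\fm e_2=M^0\ddot{\bq}$. With $m$ given by \eqref{defm}, we define
\begin{equation}\label{defF}
F=E_0-\bar E-\cL+\int S\tz-\dot{\tq}\cdot M\dot{\bq}+\tq\cdot\mathbf f+\Lambda|\by|^2 .
\end{equation}
The equation $\dt\tz+\dx\tQ=0$ shows that $\by$ is Lipschitz. By Remark \ref{remWeak}, $F$ has bounded variation.

We expand $E_0=\cE+\cD$ about the shallow water solution, using
\begin{gather*}
\tfrac12\int\chi u^2-\tfrac12\int HV^2=\tfrac12\int\chi\tu^2+\int\bigl(V\tQ-\tfrac12V^2\tz\bigr),\\
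\int|\chi-1_{z<1}|\,|z-1|-\tfrac12\int(H-1)^2=\cP+\int(H-1)\tz .
\end{gather*}
For a.e. $t\in(0,T)$, good or not, this yields
\begin{equation}\label{expF}
F=\fE_1+\cJ[w]-\int m_1\hat u-\eps^2\int\chi vX_2+R,
\end{equation}
where
\[
R=\int\bP(\bk\cdot\tq-\tz)+\Lambda|\by|^2+\tfrac12\dot{\bq}\cdot(M-M^0)\dot{\bq}+\int mV\Bigl(1-\int_0^\infty\chi\eta'\,\rd z\Bigr).
\]
The function $R$ is continuous in time. Its last term vanishes at good times.

\begin{proposition}\label{propCoer}
If $\Lambda$ is large and $\kappa$ is small, then at a.e. good time, and at time $0-$,
\begin{gather}
|\by|^2\leq C\fE,\qquad e:=|\tq-\by|+|\tq|^2\leq C(\fE+\eps^2),\label{yest}\\
C^{-1}\fE-C\eps^2\leq F\leq C(\fE+\eps^2).\label{coer}
\end{gather}
Moreover, $|\dot\by|^2\leq C\fE$ at a.e. good time.
\end{proposition}

\begin{proof}
At a good time the water has bounded height, so $\|\tz\|^2+\|\tQ\|^2+\|\hat u\|^2\leq C\fE_1$. Also, $|\dot{\tq}_1|^2\leq C\fE_1$. The bounds on $\by$ and $\dot\by$ then follow from \eqref{defy} and from $\dt\tz+\dx\tQ=0$.

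In $\cI(t)$, Taylor's formula gives
\begin{equation}\label{Taylor}
\bk\cdot\tq-\tz=Z(x,q)-\zeta+O(|\tq|^2+\eps^2),\qquad Z(x,q)-\zeta\geq0 .
\end{equation}
Since $|\theta_j|\leq C\bP$, definition \eqref{defy} implies
\[
|\tq-\by|\leq C(\cA+|\tq|^2+\eps^2).
\]
This proves \eqref{yest}. For small $\kappa$ it also gives $|\tq|^2\leq C(|\by|^2+\cA^2+\eps^4)$.

In \eqref{expF} we have
\[
\Bigl|\int m_1\hat u\Bigr|+\eps^2\Bigl|\int\chi vX_2\Bigr|\leq C(|\by|+\eps)\,\fE_1^{1/2}.
\]
With \eqref{Jfinal} and \eqref{Taylor}, we obtain
\[
F\geq\frac\delta2\fE_1+\cA-C\cA^2+(\Lambda-C)|\by|^2-C\eps^2,
\]
where $C$ does not depend on $\Lambda$. Since $\cA\leq\kappa\eps$, the lower bound in \eqref{coer} follows. The upper bound follows from the same estimates.
\end{proof}

\subsection{Evolution of the modulated energy}\label{secEvol}
Let $t_*\in[0,T]$ be the supremum of the times $t$ such that a.e. time in $(0,t)$ is good. The identities below are identities between measures on $[0,t_*]\cap[0,T)$. They include the possible atoms at $0$ and at $t_*$.

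By continuity, the bounds on $\chi$ and $q$ that hold at good times also hold at $t_*$. We denote by $\pi$ the time marginal of $P$. The second component of \eqref{Newton} reads
\[
\pi([0,t])=\fm t+\eps^2\fm\bigl(\dot q_2(t+)-\dot q_2^\ini\bigr).
\]
Since $\frac12\eps^2\fm\dot q_2^2\leq E_0-\fm q_2$ and $E_0\leq C$, it follows that
\begin{equation}\label{mass}
\pi([0,t_*])\leq C .
\end{equation}

\begin{lemma}\label{lemSupp}
Suppose that $\cN(t)\subset\{|z-H|\leq\delta_0\}$ for a.e. $t<t_*$, and that the initial surface lies in the same strip. Suppose also that $|Z(x,q)-Z^0(x,\bq)|\leq\delta_0$ on $[0,t_*]\times J$. Then, up to and including time $t_*$, the measure $P$ is supported where $\dist(x,\cI(t))\leq5\delta_0/c_0$.
\end{lemma}

\begin{proof}
Choose a smooth function $f(t,x)$ that is nondecreasing in $x$ and vanishes where $\dist(x,\cI(t))\leq4\delta_0/c_0$. We may require that $\dx f>0$ where this distance exceeds $5\delta_0/c_0$. Over the support of $f$, the hull lies above $H+3\delta_0$.

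Let $\Psi$ be the product of $f$ with a cut-off supported in $\{z>H+2\delta_0\}$. We take the cut-off equal to $1$ near the hull over ${\rm supp}\,f\cap{\rm supp}\,P$. For $t<t_*$, the field $X=\nabla^\perp\Psi$ vanishes in the water and near $\cN(t)$. Inequality \eqref{mom} with $X^\sharp=0$ then shows that $\dx f\,P=0$ on $[0,t_*)$.

By the continuity of $\chi$, the integral $\int\chi\langle U,X\rangle$ tends to $0$ as $t\downarrow t_*$. It has no jump at $t_*$, so $\dx f\,P$ has no mass at that time either.
\end{proof}

By \eqref{geo2}, we can take $\kappa$ so small that $P$ is supported within distance $r$ of $\cI(t)$. On this support, $\eta(Z)=1$.

\begin{lemma}\label{lemBal}
Let $b$ and $m$ be admissible, with norms bounded by $C$ on $[0,t_*]$ and with supports in a fixed bounded set. Then
\begin{multline*}
\rd\cL=\int_J\dx\bigl(bZ(x,q)+m\bigr)\,\rd P-\Bigl\{\int\bP\,\dx(bH+m)\Bigr\}\rd t+O(\fE+\eps^2)\,\rd t\\
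+\Bigl\{\int(\dt b+2V\dx b)\,\tQ+\bigl((H-V^2)\dx b+\dx m\bigr)\tz+(\dt m+V\dx m)\,\hat u\Bigr\}\rd t .
\end{multline*}
\end{lemma}

\begin{proof}
The atom at $t_*$ is given by Remark \ref{remWeak}, so we work on $[0,t_*)$. By mollification, we may assume that $b$ and $m$ are smooth. We apply \eqref{mom} to \eqref{field}, multiplied by a function of time, with
\[
X^\sharp=\bigl(b,\;-\vartheta(z)\dx b-\eta\dx m\bigr).
\]
Here $\vartheta$ is smooth and bounded, and $\vartheta(z)=z$ for $0\leq z\leq\max H+1$. This field equals $X$ near $\cN(t)$.

Since $X^\sharp_1$ does not depend on $z$, the operator norm of $\nabla X^\sharp$ is bounded uniformly in $\eps$. This would be false for $X$ itself. The defect therefore contributes $O(\cD)$.

In the water, $\nabla\cdot X^\sharp=-\eta'\dx m$. Every term that contains $\eps^2v$ is bounded by $C(\|\tU\|^2+\eps\|\tU\|)$. Hence
\begin{multline*}
\int\chi\bigl(\langle U,\dt X\rangle+{\mathbb T}(U;X^\sharp)-X_2\bigr)\\
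=\int\chi\Bigl(u\,\dt b+(u^2+z)\dx b+\eta'u\,\dt m+\bigl(\tfrac12\eta'u^2+\eta\bigr)\dx m\Bigr)+O(\fE+\eps^2).
\end{multline*}

On the surface, the integrand of $\Cp(\chi;X)$ is bounded by $C(1-\tau_1+\eps^2\tau_2^2+\eps^2|\tau_2|)$. Since $\eps^2\tau_2^2\leq2(1-\tau_1)$, this is at most $C(1-\tau_1+\eps^2)$. The part of the surface over the support of $(b,m)$ has bounded length. Thus $\Cp(\chi;X)=O(\fE+\eps^2)$.

It remains to expand the main terms. Up to errors whose integrals in $x$ are $O(\fE)$,
\[
\int_0^\infty\chi(u^2+z)\,\rd z=HV^2+\tfrac12H^2+2V\tQ+(H-V^2)\tz,\qquad
\int_0^\infty\tfrac12\chi\eta'u^2\,\rd z=\tfrac12V^2+V\hat u .
\]
Moreover, $\int_0^\infty\chi\eta\,\rd z-\zeta$ is a constant. On the other hand, \eqref{SW} gives
\begin{multline*}
\frac{\rd}{\rd t}\int(bH+m)V\\
=\int HV\dt b+\bigl(HV^2+\tfrac12H^2\bigr)\dx b+V\dt m+\bigl(\tfrac12V^2+H\bigr)\dx m+\bP\,\dx(bH+m).
\end{multline*}
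Subtracting this identity proves the lemma.
\end{proof}

\begin{proposition}\label{propEvol}
We have $\rd F\leq C(\fE+\eps^2)\,\rd t+C(e+\eps^2)\,\rd\pi$.
\end{proposition}

\begin{proof}
We differentiate \eqref{defF}, using Lemma \ref{lemBal} and
\[
\frac{\rd}{\rd t}\int S\tz=\int\tz\,\dt S+\tQ\,\dx S .
\]
By Proposition \ref{propCoer}, the term $\Lambda|\by|^2$ contributes $O(\fE)$. So do the products of $\tz$ and $\hat u$ with the derivatives of $m_1$.

The remaining coefficients of $\tQ$, $\hat u$ and $\tz$ are computed from \eqref{SW}. We use the relations
\[
Y=\dt w+b\dx w-w\dx b,\qquad\dx S=\dx(bV)+\dt V,\qquad-\dt H=\dx(m_0+bH),
\]
and we find
\begin{align*}
\dx S-\dt b-2V\dx b&=Y,\\
-\dt m_0-V\dx m_0&=-HY,\\
\dt S-(H-V^2)\dx b-\dx m_0&=-VY-D\bP .
\end{align*}
These terms therefore add up to $\cJ[Y]-\int\tz\,D\bP$.

For the body, \eqref{Newton} gives
\[
\rd\bigl(\tq\cdot\mathbf f-\dot{\tq}\cdot M\dot{\bq}\bigr)
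=-\int_J\dot{\bq}\cdot\partial_qZ(x,q)\,\rd P
+\Bigl\{\int\bP\,\bk\cdot\dot{\bq}+\tq\cdot\dot{\mathbf f}+(\dot{\bq}-\dot{\tq})\cdot(M-M^0)\ddot{\bq}\Bigr\}\rd t .
\]
The last term is $O(\fE+\eps^2)$, because $M-M^0=O(\eps^2)$ and $\eps|\dot{\tq}|\leq C\fE^{1/2}$. An integration by parts gives
\[
\dot{\mathbf f}=\int\bk\,D\bP+\bP\,\dx\bn .
\]
In $\cI(t)$ we have $\bk\cdot\dot{\bq}=\dt H$, so that
\[
\bk\cdot\dot{\bq}+\dx(bH+m)=\dx m_1=-\by\cdot\dx\bn .
\]
Collecting all the terms, we arrive at
\[
\rd F=\Bigl\{\cJ[Y]+\int(\bk\cdot\tq-\tz)\,D\bP+\int\bP\,(\tq-\by)\cdot\dx\bn+O(\fE+\eps^2)\Bigr\}\rd t-\int_J{\mathcal T}\,\rd P,
\]
where ${\mathcal T}=\dot{\bq}\cdot\partial_qZ(x,q)+\dx\bigl(bZ(x,q)+m\bigr)$.

The first term in braces is bounded by \eqref{Jfinal}. The second is bounded by \eqref{Taylor} and the inequality $|D\bP|\leq C\bP$. The third is bounded by \eqref{yest}. Finally, on the support of $P$, Taylor's formula and the definition of $\bn$ give
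\[
{\mathcal T}=\dt\fg+\dx(b\fg)+(\tq-\by)\cdot\dx\bn+O(|\tq|^2+\eps^2)\geq-C(e+\eps^2),
\]
by Lemma \ref{lemb}. Since $P\geq0$, the proposition follows.
\end{proof}

\subsection{Proof of Theorem \ref{thLim}}\label{secEnd}
Put $A=\fE^\ini+\eps^2$.

\medskip\noindent
{\bf Step 1. The estimate up to $t_*$.}
Let $B(t)=A+\operatorname{ess\,sup}_{0<s<t}\fE(s)$, with $B(0)=A$. The function $e$ is continuous, so \eqref{yest} gives $e\leq CB$ at every time in $[0,t_*]$. Propositions \ref{propCoer} and \ref{propEvol} yield
\[
B(t)\leq CA+C\int_{[0,t)}B(s)\,\bigl(\rd s+\rd\pi(s)\bigr)\qquad(0\leq t\leq t_*).
\]
By \eqref{mass} and Gronwall's lemma for measures, $B(t_*)\leq CA$. If $t_*<T$, Proposition \ref{propEvol} also gives $F(t_*+)\leq CA$.

\medskip\noindent
{\bf Step 2. Crossing $t_*$.}
Suppose that $t_*<T$. The functional $F$ is known to be coercive only at good times, so we must exclude a jump of $\fE$ caused by an impact at $t_*$.

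Take good times increasing to $t_*$ at which $\fE\leq CA$. If $t_*=0$, take the initial data instead. A subsequence of the corresponding functions $h$ converges locally uniformly to a function $h_*$. Together with $\chi(t_*)$, this function satisfies the geometric hypotheses of Lemma \ref{lemJ}, and
\[
\|h_*-H\|^2+\eps^2\|h_*'\|^2+\int(\zeta(t_*)-h_*)\leq CA .
\]

By the definition of $t_*$, there are times $s_j\downarrow t_*$ at which $\fE(s_j)>\kappa\eps$, and they can be chosen outside any null set. Passing to a subsequence, we may assume that $\fE_1(s_j)\to L$ and that $\chi U(s_j)\rightharpoonup\chi(t_*)U^+$ in $L^2$. Then $\frac12\|\tU^+\|^2\leq L$.

Let $\Psi$ be smooth and compactly supported in $\{0<z<h_*\}$. The integral $\int\chi\langle U,\nabla^\perp\Psi\rangle$ vanishes at the good times chosen above, once they are close enough to $t_*$. It has no jump at $t_*$, because the support of $\Psi$ does not meet the hull. Hence $U^+$ is curl-free below the graph of $h_*$.

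We can now pass to the limit in \eqref{expF} and apply \eqref{Jcrude} to $U^+$. By continuity, $|R(t_*)|+|\by(t_*)|^2\leq CA$. We obtain
\[
L\leq F(t_*+)+C\sqrt{AL}+CA,
\]
so that $L\leq CA$. The quantity $\cA+|\tq|^2$ is continuous in time. It follows that
\[
\limsup_j\fE(s_j)\leq CA\leq C\kappa_0\eps .
\]
For small $\kappa_0$ this contradicts $\fE(s_j)>\kappa\eps$. Therefore $t_*=T$, and \eqref{main} is proved.

\medskip\noindent
{\bf Step 3. Consequences.}
Suppose now that $\fE^\ini\leq C_0\eps^2$. Point {\bf i} follows from \eqref{main} and \eqref{column}, and point {\bf ii} from \eqref{geo2}. The statement on the support of $P$ is Lemma \ref{lemSupp} with $\delta_0=C\sqrt\eps$.

Let $\|f\|_{W^{1,\infty}}\leq1$ and $f(T,\cdot)=0$. Choose an admissible function $m$ such that $\dx m=f$ on $J$ and $m(T,\cdot)=0$. We integrate the identity of Lemma \ref{lemBal}, with $b=0$, over $[0,T)$. We have $\cL(0-)=O(\eps)$ and $\cL(T-)=0$, and the terms containing $\tz$ or $\hat u$ are $O(\eps)$. What remains is $\int f\,\rd P-\iint f\bP=O(\eps)$. \qed

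\appendix
\section{Proof of Lemma \ref{lemEnv}}\label{appEnv}
The change of variable $z\mapsto\eps z$ reduces the proof to the case $\eps=1$. Let $\nu=(1-\gamma_1')\rd s$. This measure has total mass $\ell$. Note that $\gamma_1(s)-s$ is bounded. Also, $\gamma_2(s)=O(|s|^{1/2})$ at infinity, because $|\gamma_2'|^2\leq2(1-\gamma_1')$.

\medskip\noindent
{\bf Step 1. Removing the overhangs.}
Put
\[
n(s)=\sup_{s'\leq s}\gamma_1(s'),\qquad d=n-\gamma_1,\qquad\gamma^*=(n,\gamma_2-\delta d).
\]
The set $\{d>0\}$ is a union of bounded intervals. On each of them, $n$ is constant and $\gamma_1'$ has integral zero. The $\nu$-measure of such an interval is therefore its length, and on it $|\gamma^{*\prime}|\leq\sqrt{1+\delta^2}$. On the set $\{d=0\}$ we have $\gamma^{*\prime}=\gamma'$ a.e. Hence
\[
\int\bigl(|\gamma^{*\prime}|-n'\bigr)\,\rd s\leq(1+\delta^2)\,\ell .
\]
Define
\[
h(x)=\min_s\bigl(\gamma_2^*(s)+\delta|x-n(s)|\bigr).
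\]
This function is $\delta$-Lipschitz, and $h(\gamma_1)\leq\gamma_2^*+\delta d=\gamma_2$. The region below its graph does not meet $\gamma$ and is connected to the ground. Thus $\chi=1$ there.

\medskip\noindent
{\bf Step 2. The length.}
Let $K$ be the closed set of abscissas at which $\gamma^*$ touches the graph of $h$. If $s$ is a minimizer in the definition of $h(x)$, then $n(s)\in K$, and $h$ has slope $\pm\delta$ between $n(s)$ and $x$. Since $\gamma_2$ grows sublinearly, $K$ is unbounded in both directions. On each component $(a,a')$ of its complement,
\[
h(x)=\min\bigl(h(a)+\delta(x-a),\;h(a')+\delta(a'-x)\bigr).
\]
The path $\gamma^*$ visits the contact points in order, because $n$ is nondecreasing. It passes above each of these tents, so over $(a,a')$ it is at least as long as the tent. Between any two contact points it is at least as long as the chord.

Any polygon inscribed in the graph of $h$ between two contact points is no longer than a path made of finitely many such tents and chords. Therefore
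\[
\int\bigl(\sqrt{1+h'^2}-1\bigr)\,\rd x\leq(1+\delta^2)\,\ell .
\]
Since $|h'|\leq\delta\leq1/2$, this implies \eqref{envLen}.

\medskip\noindent
{\bf Step 3. The gap.}
Every unit vector $\tau$ satisfies
\[
|\tau_2|-\delta\tau_1\leq\frac2\delta(1-\tau_1)-\frac\delta2 .
\]
Given $s$ and $s'$, choose $s''\leq s'$ with $\gamma_1(s'')=n(s')$. Then $d(s')=\nu([s'',s'])-(s'-s'')$. Let $B$ be the smallest interval that contains $s$, $s'$ and $s''$. We have
\begin{align*}
\gamma_2(s)-\gamma_2^*(s')-\delta|\gamma_1(s)-n(s')|
&\leq\gamma_2(s)-\gamma_2(s')-\delta|\gamma_1(s)-\gamma_1(s')|+2\delta d(s')\\
&\leq\frac3\delta\,\nu(B)-\frac\delta2\,|B| .
\end{align*}
Hence $g=\gamma_2-h(\gamma_1)$ is at most $3\ell/\delta$. Moreover, $g(s)>0$ only if $s$ belongs to an interval $B$ with $\nu(B)>\delta^2|B|/6$. By the weak type estimate for the maximal function, the set $\{g>0\}$ has measure at most $C_\delta\ell$.

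Since $\chi=0$ above the curve, $\zeta-h\leq3\ell/\delta$. Finally, we test $\dz\chi$ against $(z-h)_+$ and find
\[
\int(\zeta-h)\,\rd x=\int g\,\gamma_1'\,\rd s\leq C_\delta\ell^2 .
\]
This proves \eqref{envGap}. \qed

\end{document}
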